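\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ind}{ind}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Per}{per}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\begin{document}
\title[Hermitian $u$-invariants of arbitrary division algebras]
{Hermitian $u$-invariants of arbitrary division algebras over function fields of $p$-adic curves}
\author{Claude}
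\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11E39. Secondary: 14H05, 16K50, 16W10}
\keywords{hermitian form, $u$-invariant, $p$-adic curve, unitary involution, wild ramification}
\begin{abstract}
Let $p$ be any prime number.
We determine the hermitian $u$-invariants of every division algebra with involution over the function field of a $p$-adic curve.
In degree $d$, the orthogonal and symplectic invariants are $4+4/d$ and $4-4/d$.
The unitary invariant is $1$, $2$, $3$ or $4$, and it is read off from local indices.
This extends a theorem of Wu and corrects its unitary part.
Over function fields of $p$-adic varieties of any dimension, we prove unconditional upper bounds and give algebras which attain them.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $k$ be a field with $\Char k\ne2$.
By a \textit{division algebra with involution over $k$} we mean a finite-dimensional division $k$-algebra $D$ with an involution $\sigma$ whose fixed field in the center $Z(D)$ is $k$.
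Its degree $d$ is given by $d^2=\dim_{Z(D)}D$.
For $\eps=\pm1$, let $u(D,\sigma,\eps)$ be the supremum of the ranks of the anisotropic $\eps$-hermitian forms over $(D,\sigma)$.
By \cite[2.2, 2.3]{Mah}, each of these numbers is one of the following three, which do not depend on the choice of $\sigma$:
\[
\begin{array}{ll}
u^+(D)=u(D,\sigma,1),\quad u^-(D)=u(D,\sigma,-1)&\text{for $\sigma$ orthogonal},\\[2pt]
u^0(D/k)=u(D,\sigma,1)&\text{for $\sigma$ unitary}.
\end{array}
\]

Throughout the paper $p$ is a prime number, possibly $2$, and $K$ is a finite extension of $\mathbb Q_p$.
In Section \ref{sec3}, we bound the three invariants over function fields over $K$.

\begin{thm}\label{thm1}
Let $F$ be a field of transcendence degree at most $n$ over $K$.
Let $(D,\sigma)$ be a division algebra with involution over $F$, of degree $d$.

\noindent
(i) If $\sigma$ is of the first kind, then $u^{\pm}(D)\le(1\pm\frac1d)2^{n+1}$.

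\noindent
(ii) If $\sigma$ is of the second kind, then $u^0(D/F)\le2^{n+1}$.

\noindent
(iii) If $F=K(t_1,\dots,t_n)$, $n\ge1$ and $d\mid2^{n+1}$, then each of these bounds is attained in degree $d$.
\end{thm}

Wu \cite[1.1]{Wu} obtained the bounds (i) and (ii) under the hypothesis that anisotropic forms over $D$ stay anisotropic over all extensions of odd degree.
This hypothesis was available for quaternion algebras with involution of the first kind, and for involutions of the first kind over non-dyadic curves.
The general bounds of Mahmoudi \cite{Mah}, Parihar and Suresh \cite{PS13}, and Becher and Bing\"ol \cite{BB} grow with $d$.
We remove the hypothesis by combining two known results.
The method of Heath-Brown \cite{HB} and Leep \cite{Leep} only needs cyclic extensions of large prime degree, and Nokhodkar \cite{Nok} has proved that anisotropy is preserved under such extensions.

Now let $F$ be the function field of a curve over $K$, that is, a finite extension of $K(t)$.
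Let $\Omega$ be the set of \textit{divisorial} valuations of $F$.
These are the discrete valuations given by the closed points of the curve and by the components of the special fibers of its regular models.
Their residue fields are $p$-adic fields or global function fields.
We write $F_v$ for the completion at $v$.
For a quadratic field extension $L/F$, put
\[
\Omega_L=\{v\in\Omega\mid L\otimes_FF_v\text{ is a field}\}.
\]
Our main result gives all hermitian $u$-invariants over $F$.

\begin{thm}\label{main}
Let $F$ be the function field of a curve over $K$.
Let $(D,\sigma)$ be a division algebra with involution over $F$, of degree $d$.

\noindent
(1) If $\sigma$ is of the first kind, then $u^+(D)=4+\frac4d$ and $u^-(D)=4-\frac4d$.

\noindent
(2) Suppose $\sigma$ is of the second kind and $L=Z(D)$.
If $\Omega_L$ is empty, then $u^0(D/F)=1$.
Otherwise
\[
u^0(D/F)=\begin{cases}4&\text{if }m=1,\\3&\text{if }m=2,\\2&\text{if }m\ge3,\end{cases}
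\qquad\text{where}\quad m=\min_{v\in\Omega_L}\frac{d}{\Ind(D\otimes_FF_v)}.
\]
\end{thm}

In (1) the degree is $1$, $2$ or $4$.
The case $d=1$ is the equality $u(F)=8$ of \cite{PS10,HB,Leep}.
For odd $p$, the cases $d=2,4$ are due to Wu \cite[1.2(1),(3)]{Wu}, so the new part of (1) is the dyadic case.
In (2) the degree and the period are arbitrary, and they may be divisible by $p$.

For odd $p$, it is asserted in \cite[1.2(2)]{Wu} that $u^0(Q\otimes_FL/F)=4$ whenever $Q$ is a quaternion algebra over $F$ and $Q\otimes_FL$ is division.
This holds if and only if $Q\otimes_FL\otimes_FF_v$ is division for some $v\in\Omega_L$.
The proof given there takes $v$ from a theorem of Reddy and Suresh \cite[2.6]{RS}.
That theorem provides a valuation of $L$, whose restriction to $F$ may split in $L$.
The examples of Section \ref{sec6} show that the extra condition can fail.
They also show that Theorem \ref{main}(1) does not extend to surfaces.

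\begin{thm}\label{thm3}
(1) For every $K$, all four values in Theorem \ref{main}(2) occur.
The values taken by division algebras $Q\otimes_FL$ with $Q$ quaternion are exactly $1$, $3$ and $4$.

\noindent
(2) Let $p$ be odd.
There is a quaternion division algebra $D$ over the function field of a surface over $\mathbb Q_p$ with $u^-(D)\le2$, whereas the bound of Theorem \ref{thm1}(i) is $4$.
\end{thm}

We do not determine the invariants of every algebra in dimension $n\ge2$.

\section{Preliminaries}\label{sec2}
We refer to \cite[Ch.~I]{Knus} and \cite{KMRT} for Witt's theorems and hermitian Morita theory.

Let $F$ be the function field of a curve over $K$.
Let $V(F)$ be the set of nontrivial rank one valuations of $F$ which are trivial on $K$ or extend the valuation of $K$.
Then $\Omega\subset V(F)$.
A valuation in $V(F)\setminus\Omega$ extends that of $K$, and its residue field is algebraic over $\FF_p$.
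We use Mehmeti's form of the local-global principle of Harbater, Hartmann and Krashen \cite{HHK}.
It has no condition on $p$.

\begin{thm}[{\cite[first theorem of the Introduction]{Meh}}]\label{lgp}
Let $G$ be a connected rational linear algebraic group over $F$, acting on a smooth $F$-variety $X$.
Suppose that for every field $E\supset F$, the set $X(E)$ is empty or a single $G(E)$-orbit.
If $X(F_v)\ne\emptyset$ for all $v\in V(F)$, then $X(F)\ne\emptyset$.
\end{thm}

The rest of this section concerns lower bounds.
In odd residue characteristic they come from Larmour's hermitian version of Springer's theorem \cite{Lar}, as in \cite[\S2]{Wu}.
In residue characteristic $2$, hermitian residue forms are not enough, and we use Bak's form parameters (see \cite[Ch.~I, \S5]{Knus}).

Let $k$ be a field of any characteristic.
Let $D$ be a finite-dimensional division $k$-algebra, not necessarily central.
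A \textit{form structure} on $D$ is a triple $(\sigma,\eps,\Lambda)$.
Here $\sigma$ is a $k$-linear anti-automorphism with $\sigma^2=\Id$, $\eps=\pm1$, and $\Lambda$ is a $k$-subspace of $D$ such that $\sigma(x)\Lambda x\subset\Lambda$ for all $x\in D$ and
\[
\{x-\eps\sigma(x)\mid x\in D\}\subset\Lambda\subset\{x\in D\mid x+\eps\sigma(x)=0\}.
\]
A \textit{form of rank $r$} is a map $q(x)=\sum_{i,j}\sigma(x_i)a_{ij}x_j$ on $D^r$, with $a_{ij}\in D$.
It is \textit{anisotropic} if $q(x)\notin\Lambda$ for all $x\ne0$.
Put
\[
\delta(\Lambda)=\dim_k(D/\Lambda)/\dim_kD.
\]
We call $D$ \textit{$c$-full} over $k$ if every form structure on $D$ has an anisotropic form of rank at least $c\,\delta(\Lambda)$.

Suppose $\Char k\ne2$.
Then the two bounds on $\Lambda$ coincide, and $q$ is anisotropic if and only if the $\eps$-hermitian form with matrix $(a_{ij}+\eps\sigma(a_{ji}))$ is anisotropic.
Also $D/\Lambda\simeq\{x\in D\mid\sigma(x)=\eps x\}$.
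By \cite[2.6, 2.17]{KMRT},
\begin{equation}\label{delta}
\delta(\Lambda)=\tfrac12\bigl(1+\tfrac{\eps}{d}\bigr)\text{ for $\sigma$ orthogonal},\qquad
\delta(\Lambda)=\tfrac12\text{ for $\sigma$ unitary}.
\end{equation}
So if a division algebra with involution over $k$ is $c$-full, then $u^\pm(D)\ge\frac c2(1\pm\frac1d)$ for the first kind and $u^0(D/k)\ge\frac c2$ for the second kind.

\begin{lem}\label{double}
Let $v$ be a discrete valuation of $k$, with residue field $\ov k$ and completion $k_v$.
Suppose $D\otimes_kk_v$ is division and its residue algebra $\ov D$ is $c$-full over $\ov k$.
Then $D$ is $2c$-full over $k$.
\end{lem}

\begin{proof}
Let $(\sigma,\eps,\Lambda)$ be a form structure on $D$.
The valuation $v$ extends uniquely to $D\otimes_kk_v$, so $\sigma$ preserves the extension.
Let $O\subset D$ be the valuation ring and $\fm$ its maximal ideal.
Then $O$ is a lattice in $D$ over the valuation ring of $k$, and $O/\fm=\ov D$.

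Let $\pi_0$ be a parameter of $D$.
Either $\pi_0+\sigma(\pi_0)$ is a parameter, or $\sigma(\pi_0)\equiv-\pi_0\bmod\fm^2$.
So there are a parameter $\pi$ and $\eps'=\pm1$ with $\pi^{-1}\sigma(\pi)\equiv\eps'\bmod\fm$.
Put $\sigma_1(x)=\pi^{-1}\sigma(x)\pi$.
Then $\sigma$ and $\sigma_1$ induce $\ov k$-linear anti-automorphisms $\ov\sigma$ and $\ov\sigma_1$ of $\ov D$ whose squares are the identity.
Let $\Lambda_0$ and $\Lambda_1$ be the images in $\ov D$ of $\Lambda\cap O$ and $\pi^{-1}\Lambda\cap O$.
For $a,x\in O$ we have
\[
\pi\sigma_1(x)ax=\sigma(x)\pi ax,\qquad
\pi^{-1}\sigma(\pi x)\equiv\eps'\sigma_1(x)\bmod\fm.
\]
Hence $(\ov\sigma,\eps,\Lambda_0)$ and $(\ov\sigma_1,\eps\eps',\Lambda_1)$ are form structures on $\ov D$.

The map $a\mapsto\sigma(\pi)a\pi$ is a $k$-linear bijection of $\Lambda$ which sends $\Lambda\cap\fm^j$ onto $\Lambda\cap\fm^{j+2}$.
So $(\Lambda\cap\fm^j)/(\Lambda\cap\fm^{j+1})$ is isomorphic to $\Lambda_0$ for even $j$ and to $\Lambda_1$ for odd $j$.
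Suppose a parameter of $k$ generates $\fm^e$.
The lengths of $(\Lambda\cap O)/(\Lambda\cap\fm^{2e})$ and $O/\fm^e$ are
\[
2\dim_k\Lambda=e(\dim_{\ov k}\Lambda_0+\dim_{\ov k}\Lambda_1),\qquad\dim_kD=e\dim_{\ov k}\ov D.
\]
Therefore $\delta(\Lambda_0)+\delta(\Lambda_1)=2\delta(\Lambda)$.

Choose anisotropic forms for the two residue structures, of ranks at least $c\,\delta(\Lambda_0)$ and $c\,\delta(\Lambda_1)$.
Lift their matrices to $(a_{ij})$ and $(b_{ij})$ over $O$, and put
\[
q(x,y)=\sum\sigma(x_i)a_{ij}x_j+\sum\sigma(y_i)\pi b_{ij}y_j.
\]
Suppose $q(x,y)\in\Lambda$ with $(x,y)\ne0$.
After scaling, all coordinates lie in $O$ and one of them is a unit.
Reduction modulo $\fm$ gives $\ov x=0$.
Then the first sum lies in $\fm^2$, and reduction of $\pi^{-1}q(x,y)$ gives $\ov y=0$.
This is a contradiction.
So $q$ is anisotropic, and its rank is at least $2c\,\delta(\Lambda)$.
\end{proof}

\begin{lem}\label{base}
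If $k$ is finite, then $D$ is $2$-full.
If $k$ is a $p$-adic field or a global function field, then $D$ is $4$-full.
\end{lem}

\begin{proof}
Let $(\sigma,\eps,\Lambda)$ be a form structure and $Z=Z(D)$.
If $\sigma|_Z\ne\Id$, both bounds on $\Lambda$ have half the dimension of $D$, so $\delta(\Lambda)=\frac12$ in every characteristic.

Suppose $k$ is finite, so that $D=Z$.
If $\sigma\ne\Id$, any $a\notin\Lambda$ gives an anisotropic form of rank $1$.
If $\sigma=\Id$, then $\Lambda$ is an ideal, because every element of $D$ is a sum of squares.
For $\Lambda=D$ there is nothing to prove.
For $\Lambda=0$ take the norm form of the quadratic extension of $D$.
This proves the finite case, and the $p$-adic case follows by Lemma \ref{double}.

Suppose $k$ is a global function field.

Case 1: $\sigma|_Z=\Id$.
Then $\Lambda$ is a vector space over the field generated by $k$ and the squares of $Z$.
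Replacing $k$ by this field does not change $\delta(\Lambda)$, and makes $Z/k$ trivial or purely inseparable.
Since $\Per(D)\le2$, either $D=Z$ or $D$ is a quaternion algebra.
So $D$ stays division at some place of $Z$.
This place is the only one above its restriction $v$ to $k$, and $D\otimes_kk_v$ is division.
Apply Lemma \ref{double} and the finite case.

Case 2: $\sigma|_Z\ne\Id$.
We may assume that $k$ is the fixed field of $\sigma$ in $Z$.
Choose a place $v$ of $k$, with parameter $\pi$, which is inert in $Z$ and at which $D$ splits.
Then $D\otimes_kk_v$ is a matrix algebra, with involution adjoint to a diagonal hermitian form.
The matrix $\mathrm{diag}(\pi,1,\dots,1)$ is symmetric.
By density, there is $b\in D^*$ with $\sigma(b)=b$ and $v(\Nrd b)=1$.
Since $\Nrd b$ is not a norm from $Z$, the element $b$ is not of the form $\sigma(z)z$.
Choose $\lambda\in Z$ with $\lambda+\eps\sigma(\lambda)\ne0$ and put $q(x,y)=\lambda(\sigma(x)x-\sigma(y)by)$.
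If $q(x,y)\in\Lambda$, then $q(x,y)+\eps\sigma(q(x,y))=0$.
This gives $\sigma(x)x=\sigma(y)by$, so $x=y=0$.
Thus $q$ is anisotropic of rank $2$.
\end{proof}

Lemmas \ref{double} and \ref{base} give the following.

\begin{cor}\label{lower}
Let $F$ be the function field of a curve over $K$ and $v\in\Omega$.
Let $k=F$ or $k=F_v$.
Let $D$ be a finite-dimensional $k$-algebra such that $D\otimes_kF_v$ is division.
Then $D$ is $8$-full over $k$.\qed
\end{cor}

\section{Division algebras over function fields of $p$-adic varieties}\label{sec3}
The first lemma is a special case of a theorem of Nokhodkar \cite{Nok}.
The idea of descending the anisotropic part is also his.
We include a proof, which is short when the degree is large.

\begin{lem}\label{cyclic}
Let $(D,\sigma)$ be a division algebra with involution over a field $k$ with $\Char k\ne2$.
Let $(V,h)$ be a nonzero anisotropic $\eps$-hermitian space over $(D,\sigma)$.
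Let $k'/k$ be cyclic of odd prime degree $\ell>\dim_kV$.
Then $h_{k'}$ is anisotropic.
\end{lem}

\begin{proof}
The algebra $D_{k'}$ is division, since $\ell$ is prime to $\dim_kD$.
Let $g$ generate $\Gal(k'/k)$.
Let $(U,\varphi)$ be an anisotropic part of $h_{k'}$.
It suffices to show that $\varphi\simeq(\varphi_0)_{k'}$ for a form $\varphi_0$ over $(D,\sigma)$.
Indeed, restriction of Witt groups is injective in odd degree \cite[1.2]{BL}.
So $h$ is then Witt equivalent to $\varphi_0$, and the rank of $h$ is at most that of $\varphi$.

The subspace $(\Id\otimes g)(U)$ is another anisotropic part of $h_{k'}$.
By Witt's theorem, there is a $D$-linear, $g$-semilinear bijection $f\colon U\to U$ with $\varphi(fx,fy)=g(\varphi(x,y))$.
Then $u=f^\ell$ is an isometry of $\varphi$.
The commutative algebra $E=k[u]$ commutes with $f$.
It is stable under the adjoint involution $*$ of $\varphi$, as $u^*=u^{-1}$.
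Since $\varphi$ is anisotropic, $a^*a=0$ implies $a=0$.
Hence $E$ is reduced and its primitive idempotents are symmetric.
They decompose $U$ into an orthogonal sum of $f$-stable subspaces.
So we may assume that $U\ne0$ and that $E$ is a field.

Let $C=(k'\otimes_kE/E,g,u)$ be the cyclic $E$-algebra of degree $\ell$.
It acts on $U$, its canonical generator acting as $f$.
Now $\dim_EU$ divides $\ell\dim_{k'}U$ and $\dim_{k'}U<\ell$, so $\ell^2\nmid\dim_EU$.
Therefore $C$ is not division, and so it is split.
Thus $u=N(c)$ for a unit $c$ of $k'\otimes_kE$, where $N$ is the norm to $E$.
Put $b=u\,(c^*/c)^{(\ell-1)/2}$.
Then $b^*b=1$ and $N(b)=u^\ell u^{-(\ell-1)}=u$.
So $b^{-1}f$ is again a $g$-semilinear isometry, and $(b^{-1}f)^\ell=N(b)^{-1}u=1$.
Galois descent gives $\varphi_0$.
\end{proof}

Heath-Brown \cite{HB} proved that $r$ quadratic forms in more than $4r$ variables over a $p$-adic field have a nontrivial common zero, provided that the residue field has at least $(2r)^r$ elements.
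This includes $p=2$.
Let $K_\ell/K$ be the unramified extension of degree $\ell$.
The next lemma is the argument of Leep \cite{Leep}.

\begin{lem}\label{leep}
Let $F/K$ be finitely generated, of transcendence degree $n$.
Let $\Phi\colon F^N\to F^r$ be a system of quadratic forms with $N>2^{n+2}r$.
Then for all large primes $\ell$, the algebra $F\otimes_KK_\ell$ is a field over which $\Phi$ has a nontrivial zero.
\end{lem}

\begin{proof}
Let $b_1,\dots,b_e$ be a basis of $F$ over a subfield $K(t_1,\dots,t_n)$.
Let $P_j$ be the $K$-span of the $b_it_1^{a_1}\cdots t_n^{a_n}$ with $0\le a_1,\dots,a_n\le j$.
After multiplying $\Phi$ by a common denominator, there is $c$ such that $\Phi(P_j^N)\subset P_{2j+c}^r$ for all $j$.
So $\Phi$ restricts to a system of $re(2j+c+1)^n$ quadratic forms over $K$ in $Ne(j+1)^n$ variables.
Fix $j$ so large that the second number exceeds four times the first.
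By Heath-Brown's theorem, this system has a nontrivial zero in $P_j^N\otimes_KK_\ell$ for all large $\ell$.
Finally, $F\otimes_KK_\ell$ is a field once the prime $\ell$ exceeds the degree over $K$ of the algebraic closure of $K$ in $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
(i), (ii) We may take $\sigma$ orthogonal or unitary.
Let $\delta$ be the number in \eqref{delta}.
Let $h$ be an $\eps$-hermitian form of rank $r>2^{n+2}\delta$.
Since $D$, $\sigma$ and $h$ are defined over a subfield finitely generated over $K$, we may assume that $F/K$ is finitely generated.
The map $x\mapsto h(x,x)$ takes values in $\{a\in D\mid\sigma(a)=\eps a\}$.
So it is a system of $\delta\dim_FD$ quadratic forms over $F$ in $r\dim_FD$ variables.
By Lemma \ref{leep}, $h$ is isotropic over cyclic extensions of $F$ of arbitrarily large prime degree.
By Lemma \ref{cyclic}, $h$ is isotropic.

(iii) Let $\kappa=\FF_q(t_1)$ be the residue field of the Gauss valuation of $K(t_1)$.
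Let $Q$ be the cyclic algebra $(K_2/K,t_1)$ over $K(t_1)$.
Its residue algebra $\ov Q$ is a quaternion algebra over $\kappa$ which is division at the place $t_1=0$.
Choose linearly disjoint separable quadratic extensions $\kappa_0,\dots,\kappa_n$ of $\kappa$ in which this place splits.
Lift $\kappa_i$ to an unramified extension $K(t_1)(\sqrt{a_i})$.
Let $\pi_1$ be a parameter of $K$, and $\pi_i=t_i$ for $i\ge2$.
For $0\le j\le n$, put
\[
D=Q_F\otimes(a_1,\pi_1)\otimes\cdots\otimes(a_j,\pi_j),\qquad D'=D\otimes_FF(\sqrt{a_0}).
\]
Over a complete discretely valued field with parameter $\pi$, suppose $B$ is an unramified algebra, $Z$ is an unramified quadratic extension and $\ov B\otimes\ov Z$ is division.
Then $B\otimes(Z,\pi)$ is division with residue algebra $\ov B\otimes\ov Z$.
We apply this to the valuations with parameters $\pi_n,\dots,\pi_1$ in turn.
The last residue algebras of $D$ and $D'$ are $\ov Q\otimes\kappa_1\cdots\kappa_j$ and $\ov Q\otimes\kappa_0\cdots\kappa_j$.
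These are division, because $t_1=0$ splits completely in $\kappa_0\cdots\kappa_n$.
So the algebras are division at each stage.
By Lemma \ref{base} and $n$ applications of Lemma \ref{double}, $D$ and $D'$ are $2^{n+2}$-full over $F$.
They have degree $2^{j+1}$ and attain the bounds.
For $d=1$, take $j=0$ and omit $Q$.
\end{proof}

\section{Period and index over non-divisorial completions}\label{sec4}
Let $F$ be the function field of a curve over $K$.
Theorem \ref{lgp} involves all of $V(F)$, while Corollary \ref{lower} only concerns $\Omega$.
To pass from one set to the other we need the following.

\begin{prop}\label{perind}
Let $v\in V(F)\setminus\Omega$.
Then $\Ind(\alpha)=\Per(\alpha)$ for all $\alpha\in\Br(F_v)$.
\end{prop}

The difficult case is period $p$.
We filter symbols as Bloch and Kato do \cite{BK}; compare also Parimala and Suresh \cite{PS14}.
The descent at the end of the proof is modeled on Kato's cleaning of wildly ramified characters by blowing up \cite{Kato94}.

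We fix notation for Lemmas \ref{units} to \ref{change}.
Let $E=F_v$, with residue field $\kappa$.
Suppose $K$ contains a primitive $p$-th root of unity and the value group of $v$ is not cyclic.
Let $W\subset E$ be the ring of Witt vectors of $\kappa$.
Let $T\subset W$ be the set of Teichm\"uller representatives, including $0$.
Each element of $T$ has a $p$-th root in $T$.
Put $\theta=p\,v(p)/(p-1)$.
If $v(a)>\theta$, then $1+a$ is a $p$-th power.
If $v(a)=\theta$, it becomes one in an unramified extension of degree at most $p$.
Note that $E$ has at most one unramified extension of degree $p$.

Let $\{a,b\}\in\Br(E)$ be the class of the symbol algebra of degree $p$.
Expanding the relation $\{y,1-y\}=0$ for $y=(1-a)/(1-ab)$ gives
\begin{equation}\label{st}
\{1-a,1-b\}=\Bigl\{1-ab,\ a\,\frac{1-b}{a-1}\Bigr\}\qquad(a\ne0,\ v(a)>0,\ v(b)>0).
\end{equation}

Let $s,t\in E^*$ have positive values.
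For $\gamma=(i,j)\in\ZZ^2$, put $x^\gamma=s^it^j$ and $|\gamma|=v(x^\gamma)$.
We call $|\gamma|$ the \textit{value} of $\gamma$.
Let $M\supset\NN^2$ be a finitely generated submonoid of $\ZZ^2$ whose nonzero elements have positive values; here $0\in\NN$.
Only finitely many elements of $M$ have value below a given bound.
Let $R_M\subset E$ be the ring of sums $\sum_{\gamma\in M}a_\gamma x^\gamma$ with $a_\gamma\in W$, and $R=R_{\NN^2}$.
Such expansions need not be unique.
We call $(s,t)$ a \textit{chart} if
\[
F\subset\operatorname{Frac}R\quad\text{and}\quad p\in x^{\eta}R^*\text{ for some }\eta\in\NN^2.
\]
For a chart, $R_M$ is local with residue field $\kappa$.
Its maximal ideal $\fm$ is generated by the $x^\gamma$ with $0\ne\gamma\in M$.
Moreover,
\begin{equation}\label{notone}
\text{there is no $y\in E$ with $v(y)>0$ and }s,t\in yW[[y]],
\end{equation}
where $W[[y]]$ denotes the ring of sums $\sum a_iy^i\in E$, $a_i\in W$.
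Otherwise $p\in yW[[y]]$, so every nonzero element of $W[[y]]\supset R$ would be a unit times a power of $y$, and the value group would be cyclic.

Fix a chart.
The \textit{elementary symbols of exponent $\gamma$} are $\{1-cx^\gamma,s\}$ and $\{1-cx^\gamma,t\}$, where $c\in T$ and $0\ne\gamma\in M$.
They vanish if $|\gamma|>\theta$, and they satisfy
\begin{equation}\label{rel}
\{1-cx^\gamma,x^\gamma\}=0.
\end{equation}
We regard them as expressions, so that each has a definite exponent.
An elementary symbol $\{1-cx^\gamma,w\}$ is \textit{reduced} if $c\ne0$ and the exponents of $x^\gamma$ and $w$ are linearly independent modulo $p$.
It is \textit{proper} unless $\gamma=(i,0)$ and $w=t$.

Let $I\subset M\setminus\{0\}$ satisfy $I+M\subset I$.
Let $(I)$ be the ideal of $R_M$ generated by the $x^\gamma$ with $\gamma\in I$.
Let $S(I)$ be the group generated by the elementary symbols with exponents in $I$.
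Put $I^+=I+(M\setminus\{0\})$.

\begin{lem}\label{units}
Let $f\in1+(I)$ and $g\in R_M^*$.

\noindent
(1) Up to a $p$-th power in $E$, $f$ is a finite product of elements $1-cx^\gamma$ with $c\in T$, $\gamma\in I$.
In particular $\{f,s\},\{f,t\}\in S(I)$.

\noindent
(2) $\{f,g\}\in S(I^+)$.
If $M=\NN^2$, only proper symbols are needed to express it.
\end{lem}

\begin{proof}
(1) The group $(1+(I))/(1+(I^+))\simeq(I)/(I)\fm$ is generated by the classes of the $1-cx^\gamma$.
Repeat with $I^+$ in place of $I$, until all values exceed $\theta$.

(2) We use descending induction on the least value in $I$.
If it exceeds $\theta$, then $\{f,g\}=0$.
In general $g\in T\cdot(1+\fm)$.
By (1) we may assume $f=1-cx^\gamma$ and $g=1-c'x^{\gamma'}$, with $c\ne0$, $\gamma\in I$ and $0\ne\gamma'\in M$.
By \eqref{st},
\[
\{f,g\}=\{1-cc'x^{\gamma+\gamma'},x^\gamma\}+\{1-cc'x^{\gamma+\gamma'},g'\}
\]
for some $g'\in R_M^*$.
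The induction hypothesis for $I^+$ applies to the second term.
The first term is a combination of elementary symbols of exponent $\gamma+\gamma'$.
The second entry $t$ is needed only if $t$ occurs in $x^\gamma$.
For $M=\NN^2$, it then also occurs in $x^{\gamma+\gamma'}$.
\end{proof}

\begin{lem}\label{absorb}
Let $\beta$ be a finite sum of elementary symbols with exponents in $\NN^2$.
In each of the following cases, $\alpha$ is a single symbol.

\noindent
(1) $\alpha=e\{s,t\}+\beta$ with $p\nmid e$.

\noindent
(2) $\alpha=\{1-cx^\gamma,w\}+\beta$, where $\gamma\in\NN^2$, the first symbol is reduced, and all exponents in $\beta$ have value greater than $|\gamma|$.
\end{lem}

\begin{proof}
In case (1) let $M=\NN^2$ and $\gamma=0$.
In case (2) let $M$ be generated by $\NN^2$ and the $\gamma'-\gamma$, where $\gamma'$ runs over the exponents in $\beta$.
Put $I_1=\gamma+(M\setminus\{0\})$ and $I_{n+1}=I_n^+$.
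Then $(I_n)=x^\gamma\fm^n$, $\beta\in S(I_1)$, and $S(I_n)=0$ for large $n$.

(1) We show that for all $n$ there are $s'\in s^eR^*$ and $t'\in tR^*$ with $\alpha\equiv\{s',t'\}\bmod S(I_n)$.
This holds for $n=1$.
If it holds for $n$, write $\alpha=\{s',t'\}+\{s^e,f\}+\{f',t\}$ with $f,f'\in1+(I_n)$.
By Lemma \ref{units}(2), $\alpha\equiv\{s'f',t'f\}\bmod S(I_{n+1})$.

(2) We show that for all $n$ there are $a\in x^\gamma R_M^*$ and $w'\in wR_M^*$ with $\alpha\equiv\{1-a,w'\}\bmod S(I_n)$.
This holds for $n=1$.
Suppose it holds for $n$.
Up to $p$-th powers, $s$ and $t$ are monomials in $w$ and $x^\gamma$.
So
\[
\alpha=\{1-a,w'\}+\{f,w\}+\{f',x^\gamma\},\qquad f,f'\in1+(I_n).
\]
Write $f'=1-ab$ with $b\in\fm^n$.
By \eqref{st} and Lemma \ref{units}(2), modulo $S(I_{n+1})$ we have
\[
\{f',x^\gamma\}\equiv\{1-a,1-b\},\qquad\{f,w\}\equiv\{f,w'(1-b)\}.
\]
Hence $\alpha\equiv\{(1-a)f,\,w'(1-b)\}$.
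Since $n\ge1$, we have $1-(1-a)f\in x^\gamma R_M^*$.
\end{proof}

From now on $M=\NN^2$.
We describe a \textit{reduction procedure} for a finite sum $\alpha$ of elementary symbols.
Let $r$ be the least value of an exponent in the sum.
If $r\ge\theta$ or the sum is empty, then $\alpha$ is split by an unramified extension of degree at most $p$, and we stop.
If $r<\theta$, we treat each exponent $\gamma$ of value $r$ as follows.

(A) Suppose $\gamma\in p\ZZ^2$.
Then
\begin{equation}\label{frob}
1-cx^\gamma\in(1-c^{1/p}x^{\gamma/p})^p\,(1+px^{\gamma/p}R).
\end{equation}
By Lemma \ref{units}(1), we replace each symbol of exponent $\gamma$ by symbols with the same second entry and exponents in $\gamma/p+\eta+\NN^2$.
These have values at least $r/p+v(p)>r$.

(B) Suppose $\gamma\notin p\ZZ^2$.
If $\gamma=(i,0)$, first discard the symbols $\{1-cs^i,s\}$, which vanish by \eqref{rel}.
If symbols of exponent $\gamma$ remain, choose $w\in\{s,t\}$ whose exponent is independent of $\gamma$ modulo $p$.
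By \eqref{rel}, their sum is $\{f,w\}$ for some $f\in1+x^\gamma R$.
Write $f\in(1-cx^\gamma)(1+x^\gamma\fm)$ with $c\in T$.
This replaces them by at most one reduced symbol of exponent $\gamma$, and symbols with exponents in $\gamma+(\NN^2\setminus\{0\})$.
If there was only one symbol of exponent $\gamma$ and it was reduced, we leave it unchanged.

If no exponent of value $r$ is left, we repeat.
There are finitely many values below $\theta$.
So we end either with $\Ind(\alpha)\mid p$ or with an expression
\begin{equation}\label{normal}
\alpha=\sum_{\gamma\in\Sigma}\{1-c_\gamma x^\gamma,w_\gamma\}+\beta.
\end{equation}
Here $\Sigma$ is a nonempty set of exponents of the same value $r<\theta$, the displayed symbols are reduced, and $\beta$ is a sum of elementary symbols whose exponents have values greater than $r$.
If $\Sigma$ has one element, then $\Ind(\alpha)\mid p$ by Lemma \ref{absorb}(2).

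Suppose $\Sigma$ has at least two elements.
Then $v(s)=q\nu$ and $v(t)=q'\nu$ for some $\nu>0$ and coprime positive integers $q,q'$.
The elements of $\Sigma$ differ by multiples of $(-q',q)$.
Define the \textit{width} $\lambda$, a positive integer, by
\begin{equation}\label{width}
q\lambda=\max\{j-j'\mid(i,j),(i',j')\in\Sigma\}.
\end{equation}
Let $z=t^qs^{-q'}$.
Let $s_1$ be a Laurent monomial in $s,t$ of value $\nu$, with $s_1=s$ if $q=1$.
The exponents of $s_1$ and $z$ form a basis of $\ZZ^2$.
Write $z=c_0(1-t_1)$ with $c_0\in T$ and $v(t_1)>0$.
By \eqref{notone}, $t_1\ne0$.
The ring $R_1$ attached to $(s_1,t_1)$ contains $z^{\pm1}$ and $R$, and $p\in s_1^eR_1^*$ for some $e\ge1$.
So $(s_1,t_1)$ is a chart.

\begin{lem}\label{change}
Suppose $\Ind(\alpha)\nmid p$.
Then $\alpha$ has an expression \eqref{normal} in the chart $(s_1,t_1)$ whose set $\Sigma_1$ of exponents satisfies $1\le j\le\lambda+1$ for all $(i,j)\in\Sigma_1$.
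\end{lem}

\begin{proof}
Put $i_1=r/\nu\ge1$.
For $\gamma\in\Sigma$, write $x^\gamma=s_1^{i_1}z^{a_\gamma}$.
The integers $a_\gamma$ are distinct, and $\max a_\gamma-\min a_\gamma=\lambda$.
Since $v(p)=e\nu$, we have
\begin{equation}\label{lex}
i/p+e>i\quad\text{whenever }i\nu<\theta.
\end{equation}
Let $H$ be the group generated by the proper elementary symbols of the new chart with exponents $(i,j)$, $i>i_1$.
By Lemma \ref{units}, $H$ contains $\{f,g\}$ for all $f\in1+s_1^{i_1+1}R_1$ and $g\in s_1^{\ZZ}R_1^*$.
In particular $\beta\in H$.

Put $y=z$ if $p\nmid i_1$, and $y=s_1$ if $p\mid i_1$.
In the second case all $a_\gamma$ are prime to $p$, because $\gamma\notin p\ZZ^2$.
In both cases the exponents of $y$ and $x^\gamma$ are independent modulo $p$.
By \eqref{rel}, $\{1-c_\gamma x^\gamma,w_\gamma\}=n_\gamma\{1-c_\gamma x^\gamma,y\}$ with $p\nmid n_\gamma$.
Hence
\[
\alpha\equiv\{1-s_1^{i_1}A,\,y\}\bmod H,\qquad A=\sum_{\gamma\in\Sigma}n_\gamma c_\gamma z^{a_\gamma},
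\]
and $A$ may be changed modulo $s_1R_1$.
Define $b_j\in T$ by the identity
\[
P(X):=\sum_{\gamma\in\Sigma}n_\gamma\ov c_\gamma\,\ov c_0^{\,a_\gamma}(1-X)^{a_\gamma}=\sum_{j\ge0}\ov b_jX^j\quad\text{in }\kappa[[X]].
\]
Since $p\in s_1R_1$, we may take $A=\sum_jb_jt_1^j$.
Note that a nonzero Laurent polynomial in $1-X$, with exponents in an interval of length $\lambda$, vanishes to order at most $\lambda$ at $X=0$.

We claim that, in the new chart, $\alpha$ is the sum of one reduced symbol of exponent $(i_1,j_1)$, where $1\le j_1\le\lambda+1$, and of proper symbols with lexicographically larger exponents.

Case 1: $p\nmid i_1$.
Let $j_1-1\le\lambda$ be the order of $P$.
Then $f=1-s_1^{i_1}t_1A$ lies in $1+s_1^{i_1}t_1^{j_1}R_1^*$.
By \eqref{st}, for some $g\in R_1^*$,
\[
\{1-s_1^{i_1}A,z\}=-\{1-t_1,1-s_1^{i_1}A\}=\{f^{-1},t_1\}+\{f,g\}.
\]
The claim follows from Lemma \ref{units}.

Case 2: $p\mid i_1$.
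The derivative $P'$ is nonzero, as the $a_\gamma$ are prime to $p$.
Let $j_1-1\le\lambda$ be its order.
Then $j_1$ is the least $j$ prime to $p$ with $b_j\ne0$.
We have
\[
1-s_1^{i_1}A=f\prod_{j\le j_1}(1-b_js_1^{i_1}t_1^j),\qquad f\in1+s_1^{i_1}t_1^{j_1+1}R_1+s_1^{i_1+1}R_1.
\]
Pair each factor with $s_1$.
The nontrivial factors with $j<j_1$ have exponents in $p\ZZ^2$, so they give elements of $H$ by \eqref{frob} and \eqref{lex}.
The factor with $j=j_1$ gives a reduced symbol.
Lemma \ref{units}(1) applies to $f$.
This proves the claim.

Apply the reduction procedure to this sum.
Step (A) replaces proper symbols by proper symbols, and by \eqref{lex} the new exponents are lexicographically larger.
Step (B) discards all proper symbols of exponent $(i,0)$ to which it is applied.
Otherwise it produces proper symbols and does not lower exponents.
So the symbol of exponent $(i_1,j_1)$ is never changed, and all other exponents stay lexicographically larger.
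Since $\Ind(\alpha)\nmid p$, the procedure ends with an expression \eqref{normal}.
Each $(i,j)\in\Sigma_1$ has $j\ge1$, $i\ge i_1$, and value at most that of $(i_1,j_1)$.
Hence $j\le j_1\le\lambda+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{perind}]
A finite extension of $E=F_v$ is the completion of a finite extension of $F$ at a non-divisorial valuation.
By induction on the period, it is enough to show that a class $\alpha$ of prime period $\ell$ has index $\ell$.
After an extension of degree prime to $\ell$, we may assume $\mu_\ell\subset K$.
By the Merkurjev--Suslin theorem \cite{MS} and the density of $F$ in $E$, $\alpha$ is a sum of symbols $\{f_i,g_i\}$ of degree $\ell$ with $f_i,g_i\in F^*$.

Suppose $\ell\ne p$.
The value group has rational rank at most $2$, and $\kappa^*/\kappa^{*\ell}$ is cyclic.
So $E^*/E^{*\ell}$ is generated by two elements $s,t$ and a unit $c$ which generates the classes of all units.
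Symbols of two units vanish, since $\Br(\kappa)=0$.
Thus $\alpha=a\{c,s\}+b\{c,t\}+e\{s,t\}$ for some integers $a,b,e$.
If $\ell\mid e$, then $\alpha=\{c,s^at^b\}$.
Otherwise $\alpha=\{c^bs^e,c^{-a'}t\}$, where $a'e\equiv a\bmod\ell$.

Suppose $\ell=p$ and the value group is cyclic.
Since $\kappa$ is perfect and $\Br(\kappa)=0$, we have $\Br(E)\simeq H^1(\kappa,\mathbb Q/\ZZ)$ by \cite[XII, \S3]{Serre}.
So $\alpha$ is split by an unramified extension of degree $p$.

Finally, suppose $\ell=p$, the value group is not cyclic, and $\Ind(\alpha)\nmid p$.
By \cite{Lip}, $F$ has a regular projective model on which the divisors of $p$, the $f_i$ and the $g_i$ are supported on a strict normal crossing divisor.
The center of $v$ is a closed point.
It has regular parameters $s,t$ such that $p$, the $f_i$ and the $g_i$ are units times Laurent monomials in $s,t$.
The completed local ring maps continuously to $E$, with image in $R$.
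So $(s,t)$ is a chart.
By Lemma \ref{units}, $\alpha$ is $e\{s,t\}$ plus a sum of elementary symbols.
By Lemma \ref{absorb}(1), $p\mid e$.

The reduction procedure and Lemma \ref{change} now give an infinite sequence of charts $(s_n,t_n)$ with expressions \eqref{normal}.
By Lemma \ref{absorb}(2), each $\Sigma_n$ has at least two elements.
Let $q_n,q_n',\lambda_n$ be the corresponding integers.
By \eqref{width} and Lemma \ref{change},
\[
q_{n+1}\lambda_{n+1}\le\lambda_n.
\]
So there is $n_0$ with $q_n=1$ for all $n\ge n_0$.
For these $n$ we have $s_n=s_{n_0}$ and $t_n=c_ns_{n_0}^{q_n'}(1-t_{n+1})$, with $c_n\in T$ and $q_n'\ge1$.
Repeated substitution gives $t_{n_0}\in s_{n_0}W[[s_{n_0}]]$.
This contradicts \eqref{notone}.
\end{proof}

\section{Division algebras over function fields of $p$-adic curves}\label{sec5}
Let $F$ be the function field of a curve over $K$.
The next proposition replaces a valuation by a divisorial one, without splitting a given quadratic extension.
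When the ramification is tame, local-global principles for divisorial valuations are due to Reddy and Suresh \cite[2.6]{RS} for the index, and to Gille and Parimala \cite{GP} for twisted flag varieties.

\begin{prop}\label{move}
Let $L/F$ be a field extension of degree at most $2$, and $\alpha\in\Br(L)$.
Suppose $v\in V(F)$ and $L\otimes_FF_v$ is a field.
Then there is $v'\in\Omega$ such that $L\otimes_FF_{v'}$ is a field and
\[
\Ind(\alpha_{L\otimes F_v})\mid\Ind(\alpha_{L\otimes F_{v'}}).
\]
\end{prop}

\begin{proof}
We may assume $v\notin\Omega$.
Let $w$ be the extension of $v$ to $L$.
It is invariant under $G=\Gal(L/F)$.
By Proposition \ref{perind}, it is enough to find a $G$-invariant divisorial valuation $w'$ of $L$ with $\Per(\alpha_{L_w})\mid\Per(\alpha_{L_{w'}})$.

Normalize a projective model of $F$ in $L$, and apply the canonical desingularization of \cite{Lip}.
After blowing up $G$-orbits of closed points, we get a regular projective model of $L$ with a $G$-action, and a $G$-stable strict normal crossing divisor $B$.
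We arrange that $B$ contains the special fiber and that $\alpha$ comes from the Brauer group of its complement.
The center $P$ of $w$ is a closed point of $B$ fixed by $G$.
After blowing it up once more, $P$ lies on a $G$-stable component of $B$.
At most two components pass through $P$, so each of them is $G$-stable.
Let $w_1$, and possibly $w_2$, be their valuations.

Let $A$ be the henselization of the local ring at $P$, with fraction field $L'$.
Then $L'$ embeds in $L_w$ over $L$.
The residue field $\kappa(P)$ is finite, so $\Br(A)=0$.
Let $\beta$ be a multiple of $\alpha$.

(a) \textit{If $\beta$ vanishes over every $L_{w_i}$, then it vanishes over $L_w$.}
Indeed, $\beta$ is then unramified at all height one primes of the local ring at $P$.
By purity for regular rings of dimension two \cite[\S7]{AG}, it comes from the Brauer group of this ring.
So $\beta_{L'}=0$.

(b) \textit{If $\beta$ has order $n$ prime to $p$ and vanishes over one $L_{w_i}$, then it vanishes over $L_w$.}
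By (a), we may assume that there are two components $s=0$ and $t=0$, and that $\beta$ vanishes over the completion at the first.
Among the curves through $P$, only $t=0$ can carry a nonzero residue of $\beta$.
The residue maps form a complex \cite[1.7]{Kato86}, so this residue is unramified at $P$.
Over the fraction field of $A/(t)$, it is therefore induced by some $\chi\in H^1(A,\ZZ/n)=H^1(\kappa(P),\ZZ/n)$.
By purity, $\beta_{L'}$ is the cyclic class $(\chi,t)$.
It vanishes over the completion of $L'$ at $s$, so its specialization to the fraction field of $A/(s)$ is zero.
As $t$ is a parameter of $A/(s)$, we get $\chi=0$ and $\beta_{L'}=0$.

Choose $w'$ among the $w_i$ so that the $p$-primary part of $\alpha_{L_{w'}}$ has the largest order.
Apply (a) to the $p$-primary part of $\alpha$, and (b) to its part prime to $p$, each multiplied by its order over $L_{w'}$.
This gives $\Per(\alpha_{L_w})\mid\Per(\alpha_{L_{w'}})$.
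\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) The upper bounds are Theorem \ref{thm1}(i) with $n=1$.
By Corollary \ref{lower}, it remains to find $v\in\Omega$ such that $D\otimes_FF_v$ is division.
We may assume $d>1$, so that $d$ is an even power-of-two integer.
Let $X$ be the variety of right ideals of $D$ of reduced dimension $d/2$.
It has a point over $E\supset F$ if and only if $D_E$ is not division.
Theorem \ref{lgp} applies to $X$ and $\mathrm{GL}_1(D)$.
So $D\otimes_FF_v$ is division for some $v\in V(F)$.
By Proposition \ref{move} with $L=F$, we may take $v\in\Omega$.

(2) Put $r_0=1$ if $\Omega_L$ is empty, and $r_0=2+\lfloor2/m\rfloor$ otherwise.
We have to show that $u^0(D/F)=r_0$.

Let $(V,h)$ be a hermitian space of rank $r>r_0$.
Let $X$ be the twisted flag variety whose points over $E\supset F$ are the totally isotropic free $D_E$-submodules of rank one of $V_E$.
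The unitary group of $h$ is connected, and it is rational by the Cayley transform.
By Witt's theorem, its $E$-points act transitively on $X(E)$.
By Theorem \ref{lgp}, $h$ is isotropic as soon as $X(F_v)\ne\emptyset$ for all $v\in V(F)$.

Case 1: $L\otimes_FF_v\simeq F_v\times F_v$.
The involution exchanges the two factors of $D\otimes_FF_v$.
So all nondegenerate hermitian forms on a free module of rank $r$ are isometric.
As $r\ge2$, $h_{F_v}$ contains $\langle1,-1\rangle$, and $X(F_v)\ne\emptyset$.

Case 2: $L\otimes_FF_v$ is a field.
Put $m'=d/\Ind(D\otimes_FF_v)$.
By Proposition \ref{move}, $\Omega_L$ is not empty and $m'\ge m$.
Let $F^h\subset F_v$ be the henselization.
A smooth $F^h$-variety with an $F_v$-point has an $F^h$-point, because $F^h$ is henselian and dense in $F_v$.
The same holds for the fields $L\otimes_FF^h\subset L\otimes_FF_v$.
Applying this to generalized Severi--Brauer varieties, we see that $D\otimes_FF^h\simeq M_{m'}(\Delta)$ with $\Delta$ division.
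Under Morita equivalence, $h_{F^h}$ becomes a hermitian form of rank $rm'$ over $\Delta$.
Since $F^h$ has transcendence degree $1$ over $K$, Theorem \ref{thm1}(ii) shows that its Witt index is at least $(rm'-4)/2$.
From $r>2+2/m\ge2+2/m'$ we get $(rm'-4)/2>m'-1$.
So there is a totally isotropic $\Delta$-subspace of dimension $m'$.
It gives a point of $X(F^h)\subset X(F_v)$.

Thus $u^0(D/F)\le r_0$.
If $\Omega_L$ is empty, the form $\langle1\rangle$ gives equality.

Otherwise choose $v\in\Omega_L$ such that $D\otimes_FF_v\simeq M_m(\Delta)$ with $\Delta$ division.
By Corollary \ref{lower}, there is an anisotropic hermitian form of rank $4$ over $\Delta$, for a unitary involution.
The number $j=(r_0m-4)/2$ equals $0$, $1$ or $m-2$, according as $m=1$, $m=2$ or $m\ge3$.
In each case $0\le j<m$.
Adding $j$ hyperbolic planes gives a form over $\Delta$ of rank $r_0m$ and Witt index $j$.
It corresponds to an invertible hermitian $r_0\times r_0$ matrix $a$ over $(D\otimes_FF_v,\sigma)$.
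The map $g\mapsto\sigma(g)^{\mathrm t}ag$ to the space of hermitian matrices has surjective differential at $g=1$.
So all hermitian matrices near $a$ are congruent to $a$, and one of them has entries in $D$.
Let $h$ be the form over $(D,\sigma)$ which it defines.
If $h$ were isotropic, it would contain a hyperbolic plane over $D$, and we would get $j\ge m$.
So $h$ is anisotropic of rank $r_0$.
\end{proof}

\section{Examples over curves and surfaces}\label{sec6}
We first make a remark on completions.
Let $v$ be a divisorial valuation of the function field of a curve over $K$.
If $v$ extends the valuation of $K$, put $\tilde v=v$.
Otherwise let $\tilde v$ be the composite of $v$ with the $p$-adic valuation of its residue field.
In both cases the completion at $v$ is henselian for $\tilde v$, and $\tilde v(p)>0$.

\begin{proof}[Proof of Theorem \ref{thm3}(1)]
Let $d\ge1$.
Let $L=K(y)$, $F=K(y^2)$, and let $\iota$ be the automorphism $y\mapsto-y$.
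Let $\chi$ be an unramified character of $K$ of order $d$.
Put
\[
g=1-\frac{2p}{y-1},\qquad D=\bigl(\chi,\ g/\iota(g)\bigr).
\]
The cyclic $L$-algebra $D$ has residue $\chi$ at $y=1+2p$, so it is division of degree $d$.
Its corestriction to $F$ is trivial, because $g/\iota(g)$ has norm $1$.
By \cite[3.1]{KMRT}, $D$ has a unitary $L/F$-involution.
The set $\Omega_L$ contains the valuation at $y^2=0$.

Let $v\in\Omega_L$, with extension $w$ to $L$.
Then $w$ and $\tilde w$ are $\iota$-invariant.
So $\tilde w(y-1)=\tilde w(y+1)$, and this value is at most $\tilde w(2)$.
Hence $g$ and $\iota(g)$ are principal units for $\tilde w$.
Principal units of a henselian field are norms from unramified extensions.
So $D$ splits over $L_w$.
Thus $m=d$, and by Theorem \ref{main} the invariant $u^0(D/F)$ is $4$, $3$ or $2$ according as $d=1$, $d=2$ or $d\ge3$.
For $d=2$, we have $D\simeq Q\otimes_FL$ for a quaternion algebra $Q$ over $F$, by a theorem of Albert \cite[2.22]{KMRT}.

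Next let $a=1+4px$ and $b=1+4p/x$ in $K(x)$.
Put $F=K(x)(\sqrt{ab})$ and $L=K(x)(\sqrt a,\sqrt b)$.
Let $v\in\Omega$.
One of $x$ and $1/x$ is integral for $\tilde v$.
By Hensel's lemma, $a$ or $b$ is a square in $F_v$.
So $\Omega_L$ is empty.
Since $1+4p$ is a square in $K$, the field $L$ has a $K$-rational place above $x=1$.
So the quaternion division algebra $Q$ over $K$ stays division over $L$.
By Theorem \ref{main}, $u^0(Q_F\otimes_FL/F)=1$.

The value $4$ occurs in degree $2$ by Theorem \ref{thm1}(iii).
The value $2$ does not, because $m\le d$.
\end{proof}

For (2) we use a theorem of Kerz and Saito \cite[8.1]{KS}.
Let $p$ be odd.
Let $\mathcal Y$ be a regular integral scheme of dimension $j\ge1$, which is projective and flat over $\ZZ_p$ or projective over $\FF_p$.
Let $\kappa(\mathcal Y)$ be its function field.
Then a class in $H^{j+1}(\kappa(\mathcal Y),\ZZ/2)$ vanishes if its residues at all points of codimension one vanish.

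\begin{proof}[Proof of Theorem \ref{thm3}(2)]
Let $\mathcal Y$ be as above, with $j\le3$.
Let $\beta\in H^2(\mathcal Y,\ZZ/2)$ and $\xi\in H^{j-1}(\kappa(\mathcal Y),\ZZ/2)$.
We claim that $\beta\cup\xi=0$.
For $j=1$ this class has no residues.
For $j>1$, its residue at a point $y$ of codimension one is $\beta(y)\cup\partial_y\xi$.
The closure of $y$ has a projective desingularization \cite{Lip}, so this residue vanishes by induction on $j$.
The claim follows from the theorem of Kerz and Saito.

For $i=1,2$, let $\mathcal E_i$ be the elliptic curve $y_i^2=x_i(x_i-1)(x_i-\lambda_i)$ over $\ZZ_p$, where $\lambda_i\not\equiv0,1\bmod p$.
Isogeny classes are countable, so we can choose the $\lambda_i$ such that the generic fibers are not geometrically isogenous.
Let $F$ be the function field of $\mathcal Y=\mathcal E_1\times_{\ZZ_p}\mathcal E_2$, and $D=(x_1,x_2)$.
Each $\sqrt{x_i}$ defines a geometrically connected \'etale double cover of $\mathcal E_i$.
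So the class of $D$ comes from their cup product $\beta\in H^2(\mathcal Y,\ZZ/2)$.
On the geometric generic fiber, $\beta$ is a nonzero element of the K\"unneth component $H^1\otimes H^1$.
The N\'eron--Severi group of this surface is generated by the two factors, so $\beta$ is not the class of a divisor.
By the Kummer sequence, $D$ is division.

Let $f,g\in F^*$.
By the claim, $(x_1)\cup(x_2)\cup(f)\cup(g)=0$ in $H^4(F,\ZZ/2)$.
By \cite{OVV}, the Pfister form $\langle\!\langle x_1,x_2,f,g\rangle\!\rangle$ is hyperbolic.
So its $12$-dimensional subform $\langle\!\langle x_1,x_2\rangle\!\rangle\otimes\langle1,-f,-g\rangle$ is isotropic.
This subform is the trace form of the hermitian form $\langle1,-f,-g\rangle$ over $D$ with its canonical involution.
Every hermitian space of rank $3$ for this involution is a scalar multiple of such a form.
Hence $u^-(D)\le2$.
\end{proof}

\end{document}
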